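\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\sa}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\oa}{\omega}
\newcommand{\Oa}{\Omega}
\newcommand{\ea}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\iy}{\infty}
\newcommand{\les}{\lesssim}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\bC}{\mathbb C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[]{Optimal Convergence to Equilibrium for the Physical Vacuum Problem of Compressible Euler Equations with Damping and Gravity}
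\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary solution of the compressible Euler equations with damping, gravity and a physical vacuum boundary is shown to be nonlinearly asymptotically stable in every space dimension $n$ and for every adiabatic exponent $\ga>1$. The data may have any integer order of regularity above $n+2+1/(\ga-1)$, and no additional condition is imposed on the vorticity. In a horizontally periodic layer, the density, the velocity and the vacuum boundary converge at an explicit exponential rate. In a horizontally infinite layer, solutions are global without any low-frequency hypothesis, and the density and the boundary converge like $t^{-(n-1)/4}$. Both rates are proved to be optimal.
\end{abstract}
\maketitle
\noindent{\small\textbf{MSC}: 35Q35, 35R35, 35B40, 76N10}
\tableofcontents

\section{Introduction}

A layer of polytropic gas that lies on a rigid bottom, borders on vacuum from above, and moves under gravity and friction is governed by
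\begin{subequations}\label{euler}
\begin{align}
&\pl_t\rho+\dv(\rho u)=0 &&\text{in }\Oa(t)=\{x_*\in\Sigma,\ 0<x_n<\Gamma(t,x_*)\},\\
&\pl_t(\rho u)+\dv(\rho u\otimes u)+\na\rho^\ga=-\rho u-\rho ge_n &&\text{in }\Oa(t),\\
&\rho=0,\quad \pl_t\Gamma+u_*\cdot\bar\pl\Gamma=u_n &&\text{on }\{x_n=\Gamma\},\\
&u_n=0 &&\text{on }\{x_n=0\}.
\end{align}
\end{subequations}
The unknowns are the density $\rho$, the velocity $u=(u_*,u_n)$ and the height $\Gamma$ of the vacuum boundary. The constants $\ga>1$ and $g>0$ are given, and $\bar\pl$ is the horizontal gradient. The cross-section $\Sigma$ is either the unit torus $\mathbb T^{n-1}$ (a point if $n=1$) or $\mathbb R^{n-1}$ with $n\ge2$. The state of rest with mass $M$ per unit area occupies $\Oa=\Sigma\times(0,\hbar)$ and has density
\begin{equation}\label{rest}
\bar\rho=\sa^\iota,\qquad \sa=\nu(\hbar-x_n),\qquad \iota=\frac1{\ga-1},\qquad \nu=\frac g{\iota+1},\qquad \int_0^\hbar\bar\rho\,dx_n=M .
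\end{equation}
Its squared sound speed vanishes linearly at the top. This behavior is called a physical vacuum \cite{Liu}, and it makes the system degenerate at the free boundary.

The multi-dimensional local theory of physical vacuum is due to Coutand and Shkoller \cite{CS} and to Jang and Masmoudi \cite{JM}, following the a priori estimates of \cite{CLS}. Ifrim and Tataru \cite{IT} lowered the required order of regularity to any number above $n+2+\iota$. Most global results concern expanding gases: see \cite{HJ,SS} for perturbations of affine motions, and \cite{LZ,Z25} for damped flows near the Barenblatt solution. Lian and Wu \cite{LW} also treat a free surface with damping and gravity; to our knowledge, the density does not vanish there.

The closest earlier work is that of Zeng \cite{Z}, who constructed global solutions of \eqref{euler} near \eqref{rest} for $\Sigma=\mathbb T^{n-1}$ and $n\le3$. For $n=1$ these solutions converge at an unspecified exponential rate. For $n=2,3$, the theorem of \cite{Z} requires $[\iota]+n+4$ derivatives of the velocity and smallness of an additional norm of the vorticity. It gives exponential decay of the velocity, but only smallness of the deviations of the density and the boundary. We know of no later improvement. In this paper we prove the following.
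\begin{enumerate}
\item Small solutions are global for all $n\ge1$ and both cross-sections, at every integer order of regularity $N>n+2+\iota$, with no additional vorticity norm (Theorem \ref{thm-global}).
\item On the torus, $\rho$, $u$ and $\Gamma$ converge at the rate $e^{-\delta t}$, where $\delta=\frac12-\operatorname{Re}\sqrt{\frac14-\la_1}$ and $\la_1$ is the first positive acoustic eigenvalue. A factor $1+t$ appears when $\la_1=\frac14$. This rate is attained by some solutions (Theorem \ref{thm-torus}). The rate is new also for $n=1$.
\item In the infinite layer, $\rho^{\ga-1}$ and $\Gamma$ converge at the rate $t^{-(n-1)/4}$, and this exponent is optimal (Theorem \ref{thm-plane}).
\end{enumerate}
We do not treat non-integer $N$, and we make no claim below the threshold of \cite{IT}. Our norms are weaker than those of \cite{Z}, so we do not reproduce the bounds on higher tangential derivatives obtained there.

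As in \cite{Z}, we work with the time-differentiated Lagrangian equation. Cauchy's vorticity formula, which supplies the curl estimates in \cite{CS,JM,Z}, is here substituted into the equation itself. The result is a degenerate system of elastic type with a coercive principal part. It can be handled by time derivatives and elliptic estimates, in the manner of \cite{DH,CLS}, in the weighted spaces used in \cite{IT}. Since the local results quoted above do not literally include both damping and a rigid bottom, we also prove local existence. In the infinite layer we separate low and high frequencies, as is customary for damped waves \cite{Mat,STW}. On the torus we relabel the particles by their final positions. The displacement then tends to zero, and the linearized equation determines the rate.

{\bf Notation.} Constants depend only on $n,\ga,g,M$ and $N$ unless stated otherwise, and $a\les b$ means $a\le Cb$. Integrals without a domain are over $\Oa$. The symbol $\pl^k$ stands for all spatial derivatives of order $k$, and $\sup$ denotes the essential supremum. We put $d=n-1$ and call $\{y_n=0\}$ and $\{y_n=\hbar\}$ the bottom and the top.

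\section{The global motions}

Let $x(t,y)=y+\oa(t,y)$, $y\in\Oa$, be the flow of $u$, and set
$$v=\pl_t\oa,\qquad F=\na x=(\pl_kx_i)_{ik},\qquad A=F^{-1},\qquad J=\det F .$$
As in \cite{Z}, the particles are labeled so that $\rho(t,x(t,y))=\bar\rho(y)/J$. For a matrix field $G$ let $\cD G=\sa^{-\iota}\dv(\sa^{\iota+1}G)$, with the divergence taken row by row. Then \eqref{euler} becomes
\begin{subequations}\label{lag}
\begin{align}
&\pl_tv+v+\cD\cF=0\quad\text{in }\Oa,\qquad \cF=\cF(\na\oa)=J^{1-\ga}A^T-I,\\
&\oa_n=0\quad\text{on the bottom},\qquad (\oa,v)|_{t=0}=(\oa_0,v_0).
\end{align}
\end{subequations}
By the Piola identity,
\begin{equation}\label{q}
\cD\cF=A^T\na q,\qquad q=(\iota+1)\sa(J^{1-\ga}-1)+g\oa_n=(\iota+1)(\rho^{\ga-1}-\sa)\circ x,
\end{equation}
where $\sa$ is extended as an affine function. On the top, $q=g(\Gamma-\hbar)$.

\subsection{Notation and main results}
For integers $k\ge0$, let $X^k$ and $Y^k$ be the spaces with norms
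$$\|f\|_k^2=\sum_{|\alpha|\le k}\int\sa^{\iota+k}|\pl^\alpha f|^2,\qquad \|f\|_{Y^k}^2=\sum_{|\alpha|\le k}\int\sa^{\iota+k+1}|\pl^\alpha f|^2 .$$
The inner products of $X^0$ and $Y^0$ are written $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$. Let $V$ be the space of vector fields $\phi\in X^1$ with $\phi_n=0$ on the bottom. We fix an integer
$$N>n+2+\iota,\qquad\text{and set}\qquad \cN(w)=\sum_{j=0}^N\|\pl_t^jw\|_{N-j}.$$
Let $\mathcal X_T$ be the space of $V$-valued functions $w$ with $\cN(w)\in L^\iy(0,T)$. A solution of \eqref{lag} on $[0,T]$ is understood to satisfy $v\in\mathcal X_T$ and $|\na\oa|\le1/2$. Such a solution is classical, by \eqref{emb} below.

The equation and its time derivatives determine $v_j=\pl_t^jv(0)$, $j\le N$, in terms of the data. We call the data \emph{compatible} if $\oa_{0,n}=0$ on the bottom and $v_j\in V$ for $j\le N-1$. These conditions are necessary for a solution to exist. The size of the data is
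$$\ea=\|\na\oa_0\|_{Y^{N-1}}+\|v_0\|_N+\|v_1\|_{N-1}.$$
For small data, $\ea\les\|\na\oa_0\|_{Y^N}+\|v_0\|_N$. For $N=[\iota]+n+3$ this is controlled by the square root of the initial energy of \cite{Z}.

\begin{thm}\label{thm-global}
Let $n\ge1$, and let $\Sigma$ be $\mathbb T^{n-1}$ or $\mathbb R^{n-1}$. There is $\bar\ea>0$ such that for compatible data with $\ea\le\bar\ea$, problem \eqref{lag} has a unique global solution, and
\begin{equation}\label{bound}
\|\na\oa(t)\|_{Y^{N-1}}+\cN(v)(t)\le C\ea\qquad\text{for }t\ge0 .
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{thm-global}}
The theorem rests on two propositions, proved in Sections \ref{s-local} and \ref{s-apriori}.

\begin{prop}\label{p-local}
For compatible data with $\ea$ small, \eqref{lag} has a unique solution on $[0,1]$, and it satisfies \eqref{bound} there.
\end{prop}

\begin{prop}\label{p-apriori}
There is $\eta>0$ such that any solution on $[0,T]$, $T\ge1$, with $\|\na\oa\|_{Y^{N-1}}+\cN(v)\le\eta$ satisfies \eqref{bound} on $[0,T]$, with $C$ independent of $T$. If $\Sigma=\mathbb T^d$, then $\cN(v)\les\ea e^{-\delta_0t}$ for some $\delta_0>0$. If $\Sigma=\mathbb R^d$, then
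\begin{equation}\label{dec}
(1+t)^{\frac12}\|v\|_0+(1+t)^{\frac12+\frac d4}\|(v,\pl_tv)\|_{L^\iy}+(1+t)^{1+\frac d4}\|\na v\|_{L^\iy}\les\ea .
\end{equation}
\end{prop}

Suppose that a solution satisfies \eqref{bound} on $[0,T]$, with the constant of Proposition \ref{p-apriori}. Each $\pl_t^jv$ is weakly continuous in $X^{N-j}$; for $j=N$ this holds because $\pl_t^{N+1}v$ is bounded in $V^*$. Thus $(\oa,v)(T)$ are compatible data of size $O(\ea)$. Proposition \ref{p-local} continues the solution to $[0,T+1]$ with a bound $C'\ea\le\eta$. The time derivatives of the two pieces match at $T$, since the equation determines them. Proposition \ref{p-apriori} now restores \eqref{bound} on $[0,T+1]$, and the theorem follows by induction. \hfill$\Box$

For each $t$, the map $x(t,\cdot)$ is a $C^1$ diffeomorphism from $\bar\Oa$ onto the region between the bottom and a graph. It therefore yields a solution of \eqref{euler}. We record how the decay of $v$ controls this solution.

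\begin{lem}\label{l-q}
The global solution satisfies
\begin{align*}
\|\rho^{\ga-1}-\sa\|_{L^\iy(\Oa(t))}+\|\Gamma-\hbar\|_{L^\iy}&\les\int_t^\iy\|\na v\|_{L^\iy}ds,\\
\|\na(\rho^{\ga-1}-\sa)\|_{L^\iy(\Oa(t))}+\|\bar\pl\Gamma\|_{L^\iy}&\les\|(v,\pl_tv)\|_{L^\iy}.
\end{align*}
\end{lem}

{\em Proof}. By \eqref{lag} and \eqref{q}, $A^T\na q=-\pl_tv-v$. Since $\Gamma$ is the zero set of $\rho^{\ga-1}$, this gives the second estimate. Next, $|\pl_tq|\les\|\na v\|_{L^\iy}$, because $v_n$ vanishes on the bottom. So $q$ converges uniformly, and its limit is a constant $c$ since $\na q\to0$. It remains to see that $c=0$. On the torus, conservation of mass gives
$$M=\int_0^{\hbar+c/g}\big(\nu(\hbar+c/g-x_n)\big)^\iota dx_n,$$
which forces $c=0$. On $\mathbb R^d$ we have $\|q\|_0\les\|\na\oa\|_{Y^0}\les\ea$, and Fatou's lemma gives $c=0$. \hfill$\Box$

\subsection{A priori estimates}\label{s-apriori}

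\subsubsection{Preliminaries}
The inequalities of the Appendix give $X^{k+1}\subset X^k$, $Y^{k+1}\subset Y^k$, and the bounded maps
\begin{equation}\label{emb}
\na:X^{k+1}\to Y^k,\qquad \cD:Y^{k+1}\to X^k,\qquad X^{N-1},\,Y^{N-1}\hookrightarrow C_b(\bar\Oa).
\end{equation}
For $G\in Y^1$ and $\phi\in X^1$,
\begin{equation}\label{ibp}
(\cD G,\phi)=-\langle G,\na\phi\rangle-\int_{\{y_n=0\}}\sa^{\iota+1}Ge_n\cdot\phi\,dy_* .
\end{equation}
For coefficients and sources we use the norm
$$[U]=\|U\|_{Y^{N-1}}+\sum_{j=1}^N\|\pl_t^jU\|_{Y^{N-j}}.$$
The product estimate \eqref{prod} gives $[UU']\les[U][U']$ and
\begin{subequations}\label{comm}
\begin{align}
\|\pl_t^iU\,\na\pl_t^{j-i}w\|_{Y^{N-j}}&\les\|\pl_t^iU\|_{Y^{N-i}}\,\cN(w),&&1\le i\le j\le N,\\
\|U\,\na\pl_t^jw\|_{Y^{N-1-j}}&\les\|U\|_{Y^{N-1}}\,\cN(w),&&0\le j\le N-1 .
\end{align}
\end{subequations}
Also $[\na\oa]\les\|\na\oa\|_{Y^{N-1}}+\cN(v)$. When this quantity is small, analytic functions of $\na\oa$ can be estimated by their power series. In particular, induction on $j$ gives $\sum_{j\le N}\|v_j\|_{N-j}\les\ea$.

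\subsubsection{The curl identity}
Let $\cC=F^T\na v-\na v^TF$, and let $\cC_0$ be its value computed from the data. Define
\begin{align*}
&\bC U=J^{1-\ga}\big(UA+(\ga-1)\tr(UA)I\big)A^T,\qquad \bC_0U=U+(\ga-1)(\tr U)I,\\
&B=\bC-\bC_0,\qquad G=e^{-t}J^{1-\ga}A^T\cC_0AA^T .
\end{align*}
The linear maps $\bC$ and $\bC_0$ on matrices are symmetric, and $\bC_0U:U\ge|U|^2$. When $[\na\oa]$ is small,
\begin{equation}\label{BG}
[B]\les[\na\oa],\qquad b:=\sum_{j=1}^N\|\pl_t^jB\|_{Y^{N-j}}\les\cN(v),\qquad [G]\les\ea e^{-t}.
\end{equation}
We shall replace \eqref{lag} by
\begin{equation}\label{wave}
(\pl_t^2v+\pl_tv,\phi)+\langle\bC\na v,\na\phi\rangle=\langle G,\na\phi\rangle\qquad\text{for all }\phi\in V.
\end{equation}

\begin{lem}\label{l-curl}
Let $v\in\mathcal X_T$ and $\oa=\oa_0+\int_0^tv$, where $\oa_{0,n}=0$ on the bottom and $[\na\oa]$ is small. Suppose that $v(0)=v_0$ and $\pl_tv(0)=v_1$. Then \eqref{lag} and \eqref{wave} are equivalent, and they imply $\cC=e^{-t}\cC_0$. Moreover, for any small compatible data, the coefficients $v_j$ satisfy \eqref{wave} and its first $N-2$ time derivatives at $t=0$.
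\end{lem}

{\em Proof}. Put $Z=\pl_tv+v+\cD\cF$ and $W=A^T(\cC-e^{-t}\cC_0)A$. By \eqref{q}, $\cD\cF$ is a gradient in the variable $x$. Hence
\begin{equation}\label{cauchy}
\pl_t\cC+\cC=F^T\na Z-\na Z^TF .
\end{equation}
Differentiating $\cF$ gives $\pl_t\cF=-\bC\na v+G+J^{1-\ga}WA^T$. On the bottom we have $A_{ni}=0$ for $i<n$, so $\cF e_n$ is vertical there. By \eqref{ibp}, for $\phi\in V$,
\begin{equation}\label{ZW}
(\pl_tZ,\phi)+\langle J^{1-\ga}WA^T,\na\phi\rangle=(\pl_t^2v+\pl_tv,\phi)+\langle\bC\na v-G,\na\phi\rangle .
\end{equation}
If $Z=0$, then $W=0$ by \eqref{cauchy}, and \eqref{wave} follows. The same argument applies to Taylor coefficients at $t=0$, all products being defined by \eqref{prod}. Indeed, $\pl_t^jZ(0)=0$ for $j\le N-1$ by the definition of $v_j$, and hence $\pl_t^jW(0)=0$ for $j\le N-2$. This proves the last assertion.

Conversely, assume \eqref{wave}. Then \eqref{ZW} shows that $\pl_tZ=\cD(J^{1-\ga}WA^T)$ and that the horizontal components of $WA^Te_n$ vanish on the bottom. The vertical component equals $W_{nn}A_{nn}$ there, which is zero because $W$ is antisymmetric. So the left side of \eqref{ZW} vanishes for every $\phi\in X^1$, and we may take $\phi=Z$. By \eqref{cauchy}, $\na ZA-A^T\na Z^T=\pl_tW+O(|W|)$. Therefore
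$$\frac d{dt}\Big(\|Z\|_0^2+\frac12\langle J^{1-\ga}W,W\rangle\Big)\les\|W\|_{Y^0}^2 .$$
Both $Z$ and $W$ vanish initially, so they vanish for all time. \hfill$\Box$

\subsubsection{Elliptic estimates}
\begin{lem}\label{l-ell}
Let $c\in\{1,2\}$, $k\ge1$, $f\in X^{k-1}$ and $G\in Y^k$. The solution $w\in V$ of
$$c(w,\phi)+\langle\bC_0\na w,\na\phi\rangle=(f,\phi)+\langle G,\na\phi\rangle\qquad(\phi\in V)$$
satisfies $\|w\|_{k+1}\le C_k(\|f\|_{k-1}+\|G\|_{Y^k})$. For $k\le N-1$, the same is true with $\bC_0+B$ in place of $\bC_0$, if $\|B\|_{Y^{N-1}}$ is small.
\end{lem}

{\em Proof}. The last assertion follows from the first by \eqref{prod} and a Neumann series. We prove the first by induction on $k$. Put $\Xi=\|f\|_{k-1}+\|G\|_{Y^k}$ and $m=\iota+k-1$.

{\em Step 1}. Let $\Theta=(1-\bar\pl\cdot\bar\pl)^{1/4}$. For $a>0$ and a horizontal frequency $\varkappa$, we have
$$\sa^a(1+|\varkappa|^2)^{1/2}\le\sa^{a-1}+\sa^{a+1}(1+|\varkappa|^2).$$
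By \eqref{hardy}, $\Theta$ therefore maps $X^{l+1}$ to $X^l$ and $Y^{l+1}$ to $Y^l$. The field $\Theta w$ solves the problem with data $(\Theta f,\Theta G)$, as one sees by truncating the horizontal frequencies. If $k\ge2$, the induction hypothesis gives $\|\Theta w\|_k\les\Xi$. If $k=1$, the same bound follows from coercivity and $|(f,\Theta\phi)|\les\|f\|_0\|\phi\|_1$. Thus
\begin{equation}\label{tang}
\|w\|_k+\|\bar\pl w\|_{k-1}\les\Xi .
\end{equation}
Away from the top the system is uniformly strongly elliptic, and $V$ is invariant under horizontal translations. The classical difference quotient method gives $\|w\|_{H^{k+1}(\{\sa>\tau\})}\le C_\tau\Xi$ for each $\tau>0$. Write $(\bC_0\na w)e_i=C^{ij}\pl_jw$, summing over repeated indices. The equation reads
\begin{equation}\label{nondiv}
\sa C^{ij}\pl_i\pl_jw-gC^{nj}\pl_jw=\tilde f,\qquad \tilde f=cw-f+\cD G,\qquad \|\tilde f\|_{k-1}\les\Xi .
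\end{equation}

{\em Step 2}. Let $\pl^\alpha=\pl_l\pl^{\alpha'}$ with $|\alpha|=k$ and $l<n$. By \eqref{nondiv},
$$\sa C^{ij}\pl_i\pl_j\pl^\alpha w=\pl_l\pl^{\alpha'}\tilde f+O(|\bar\pl\pl^kw|).$$
Take $\chi(y_n)\in C_c^\iy(0,\hbar)$ with $0\le\chi\le1$, $\chi=1$ on $[\hbar/2,\hbar-\tau]$, and $|\chi'|\les1/\sa$. Multiply by $\chi^2\sa^{m+1}\pl^\alpha w$, integrate by parts, and sum over these $\alpha$. For $E=\|\chi\sa^{m/2+1}\bar\pl\pl^kw\|_{L^2}$ we obtain
$$E^2\les E\big(\|\tilde f\|_{k-1}+\|\bar\pl w\|_{k-1}\big).$$
Letting $\tau\to0$ and using Step 1, we get $\|\sa^{m/2+1}\bar\pl\pl^kw\|_{L^2}\les\Xi$.

{\em Step 3}. Apply $\pl_n^{k-1}$ to \eqref{nondiv}. Since $g=(\iota+1)\nu$ and $C^{nn}$ is invertible,
$$\pl_n(\sa^{m+1}\pl_n^kw)=\sa^m\tilde h,\qquad |\tilde h|\les|\pl_n^{k-1}\tilde f|+\sa|\bar\pl\pl^kw|+|\bar\pl\pl^{k-1}w| .$$
Steps 1 and 2 give $\|\sa^{m/2}\tilde h\|_{L^2}\les\Xi$. For almost every $y_*$, the function $\sa^{m+1}\pl_n^kw$ thus has a limit at the top. The limit is zero, because $\int\sa^{m+1}|\pl_n^kw|^2<\iy$. Now \eqref{hardy2} gives $\|\sa^{m/2}\pl_n^kw\|_{L^2}\les\Xi$, and the equation gives $\|\sa^{m/2+1}\pl_n^{k+1}w\|_{L^2}\les\Xi$. With Step 2 and \eqref{tang}, this bounds $\|w\|_{k+1}$. \hfill$\Box$

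Let $L\ge0$ be the self-adjoint operator on $X^0$ associated with the form $\langle\bC_0\na w,\na\phi\rangle$ on $V$. Put $\La=L^{1/2}$, so that $\|\La w\|_0\sim\|\na w\|_{Y^0}$. Let $\Pi=\mathbf 1_{[0,1/8]}(L)$ if $\Sigma=\mathbb R^d$, and let $\Pi=0$ on the torus.

\begin{lem}\label{l-low}
Let $w$ belong to the range of $\Pi$. For $k\ge0$, $\tau\ge1$ and $a\in\{0,1\}$,
$$\|w\|_k\le C_k\|w\|_0,\qquad \|\na w\|_{Y^k}\le C_k\|\La w\|_0,\qquad \|\na^aw\|_{W^{N,\iy}}\les\tau^{-d/4}\sum_{j=0}^d\tau^{j/2}\|\La^{j+a}w\|_0 .$$
\end{lem}

{\em Proof}. The first bound follows by iterating Lemma \ref{l-ell}. By \eqref{hardy} and the Cauchy inequality, $\|w\|_0^2\les\|w\|_1\|w\|_{Y^0}$, and hence $\|w\|_0\les\|w\|_{Y^0}$. Horizontal derivatives commute with $L$, so this applies to $\bar\pl w$. It gives $\|\bar\pl w\|_k\le C_k\|\La w\|_0$.

Let $w^b(y)=w(y_*,0)$. The trace theorem and \eqref{hardy} give $\|\na w^b\|_{Y^k}+\|w-w^b\|_0\le C_k\|\La w\|_0$. Apply Lemma \ref{l-ell} repeatedly to $w-w^b$, with $c=1$, $f=Lw+w-w^b$ and $G=-\bC_0\na w^b$. This yields $\|w-w^b\|_{k+1}\le C_k\|\La w\|_0$, and the second bound follows.

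Consequently $\|\bar\pl^j\na^aw\|_{Y^k}\le C_k\|\La^{j+a}w\|_0$ for $j\le d$. The third bound is now Sobolev's inequality, rescaled by $\sqrt\tau$ in $y_*$. \hfill$\Box$

\subsubsection{Energy estimates}
We consider the linear equation
\begin{equation}\label{lin}
(\pl_t^2w+\pl_tw,\phi)+\langle(\bC_0+B)\na w,\na\phi\rangle=(f,\phi)+\langle G,\na\phi\rangle\qquad(\phi\in V),
\end{equation}
where $B$ is an arbitrary symmetric coefficient, and $b$ is defined as in \eqref{BG}.

\begin{lem}\label{l-energy}
There is $\eta_0>0$ with the following property. Let $T\ge1$ and $[B]\le\eta_0$, and suppose that $S=[G]+\sum_{j<N}\|\pl_t^jf\|_{N-1-j}$ is bounded. If $w\in\mathcal X_T$ solves \eqref{lin}, then $\cN=\cN(w)$ satisfies, for almost every $t$,
$$\cN(t)^2\les e^{-t}\Big(\cN(0)^2+\sup_{(0,1)}S^2\Big)+\|w(t)\|_0^2+S(t)^2+\int_0^te^{s-t}(b\cN^2+S\cN)\,ds .$$
\end{lem}

{\em Proof}. For $j\le N-1$, the field $w_j=\pl_t^jw$ solves \eqref{lin} with sources $\pl_t^jf$ and
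$$G_j=\pl_t^jG-\sum_{i=1}^j\binom ji\pl_t^iB\,\na w_{j-i}.$$
By \eqref{comm}, $\|G_j\|_{Y^{N-1-j}}+\|\pl_tG_j\|_{Y^0}\les S+b\cN$. Put $p=e^{t/2}w_j$ and
$$E_j=\|\pl_tp\|_0^2+\langle(\bC_0+B)\na p,\na p\rangle-\tfrac14\|p\|_0^2-2e^{t/2}\langle G_j,\na p\rangle .$$
The standard energy identity holds for weak solutions with $p\in L^\iy V$ and $\pl_tp\in L^\iy X^0$ (see \cite[Chapter 3, Section 8]{LM}). It reads
$$E_j'=\langle\pl_tB\,\na p,\na p\rangle+2e^{t/2}(\pl_t^jf,\pl_tp)-e^{t/2}\langle G_j+2\pl_tG_j,\na p\rangle .$$
Thus $|E_j'|\les e^t(b\cN^2+S\cN)$. Let $Q$ be the right side of the inequality to be proved. We obtain
$$\|w_{j+1}\|_0^2+\|w_j\|_1^2\les\|w_j\|_0^2+Q+\eta_0^2\cN^2 .$$
Induction on $j$ bounds $\|w_j\|_0^2$ for $j\le N$, and $\|w_j\|_1^2$ for $j\le N-1$, by $C(Q+\eta_0^2\cN^2)$. For $j+k+2\le N$, Lemma \ref{l-ell} gives
$$\|w_j\|_{k+2}\les\|w_j\|_k+\|w_{j+1}\|_k+\|w_{j+2}\|_k+S+\eta_0\cN .$$
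Induction on $k$ yields $\cN^2\les Q+\eta_0^2\cN^2$, and we take $\eta_0$ small. \hfill$\Box$

\subsubsection{Proof of Proposition \ref{p-apriori}}
Let $K(t,\la)$ solve $K''+K'+\la K=0$ with $K(0)=0$ and $K'(0)=1$, and write $K(t)=K(t,L)$. By the Riesz theorem, there is a bounded linear map $\mathcal R:Y^0\to X^0$ such that $\langle U,\na\phi\rangle=(\mathcal RU,\La\phi)$ for $\phi\in V$. Put
$$h=\mathcal R(G-B\na v),\qquad h_0=\mathcal R\cF(\na\oa_0).$$
Then \eqref{wave} reads $\pl_t^2v+\pl_tv+Lv=\La h$, and \eqref{lag} gives $v_0+v_1=\La h_0$ with $\|h_0\|_0\les\ea$. Hence
\begin{equation}\label{duh}
v(t)=K'(t)v_0+K(t)\La h_0+\int_0^tK(t-s)\La h(s)\,ds .
\end{equation}

On the torus $L$ has compact resolvent. So in both cases, the spectrum of $L$ on the range of $1-\Pi$ has no accumulation point at $0$. On this spectrum,
\begin{equation}\label{Khigh}
|K'|+\sqrt\la\,|K|\les e^{-c_0t}\qquad\text{for some }c_0\in(0,\tfrac12].
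\end{equation}
For $\la\le1/8$, the explicit formula for $K$ gives
\begin{equation}\label{Klow}
|K|\les e^{-\la t},\qquad |\pl_t^jK|\les\la e^{-\la t}+e^{-t/2}\quad(1\le j\le N+1).
\end{equation}
Let $r(t)=e^{-c_0t/2}$ on the torus, and $r(t)=(1+t)^{-1-d/4}$ on $\mathbb R^d$. Define
$$v^\flat=\Pi v,\qquad v^\sharp=v-v^\flat,\qquad \beta=\cN(v^\sharp)+\sum_{j=0}^N\|\pl_t^j\na v^\flat\|_{W^{N,\iy}},\qquad \Phi=\sup_{(0,T)}\frac\beta r .$$
The number $\Phi$ is finite by Lemma \ref{l-low}.

{\em Step 1}. We prove that $\Phi\les\ea$. By \eqref{comm} and \eqref{BG},
\begin{equation}\label{src}
\sum_{j<N}\|\pl_t^jh\|_0+[G-B\na v^\flat]\les\ea e^{-t}+\eta\beta\les(\ea+\eta\Phi)r .
\end{equation}
So \eqref{duh} and \eqref{Khigh} give $\|v^\sharp\|_0\les(\ea+\eta\Phi)r$. By \eqref{Klow} and Lemma \ref{l-low} with $\tau=1+t$, for $j\le N$ and $a\in\{0,1\}$,
\begin{equation}\label{ker}
\|\na^aK^{(j+1)}(t)\Pi f\|_{W^{N,\iy}}+\|\na^aK^{(j)}(t)\La\Pi f\|_{W^{N,\iy}}\les(1+t)^{-\frac{1+a}2-\frac d4}\|f\|_0 .
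\end{equation}
Apply $\pl_t^j\Pi$ to \eqref{duh}. The derivatives either fall on $K$ or produce terms $K^{(i)}(0)\La\Pi\pl_t^lh(t)$ with $l\le N-2$. On $\mathbb R^d$ we have $\int_0^tr(t-s)r(s)\,ds\les r(t)$. Hence \eqref{src} and \eqref{ker} give
$$\sum_{j\le N}\|\pl_t^j\na v^\flat\|_{W^{N,\iy}}\les(\ea+\eta\Phi)r .$$
Finally, $v^\sharp$ solves \eqref{lin} with sources $-\La\Pi h$ and $G-B\na v^\flat$. For these sources, $S\les(\ea+\eta\Phi)r$ by \eqref{src} and Lemma \ref{l-low}. Lemma \ref{l-energy} gives
$$\cN(v^\sharp)^2\les(\ea^2+\ea\Phi+\eta\Phi^2)r^2 .$$
Altogether $\Phi^2\les\ea^2+\ea\Phi+\eta\Phi^2$, so $\Phi\les\ea$ if $\eta$ is small.

{\em Step 2}. On the torus $v=v^\sharp$, and the proposition follows by integrating in time. Let $\Sigma=\mathbb R^d$. The same differentiation of \eqref{duh}, now with \eqref{Klow} and the case $a=0$ of \eqref{ker}, gives
$$\cN(v^\flat)\les\ea(1+t)^{-1/2},\qquad \|(v^\flat,\pl_tv^\flat)\|_{L^\iy}\les\ea(1+t)^{-1/2-d/4}.$$
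This proves \eqref{dec} and the bound on $\cN(v)$.

The norm $\|\na v^\flat\|_{Y^0}$ need not be integrable in time, so we integrate before taking norms. Since $\la\int_0^tK\,ds=1-K-K'$,
$$\La\int_0^tv^\flat ds=\La K(t)\Pi v_0+(1-K-K')(t)\Pi h_0+\int_0^t(1-K-K')(t-s)\Pi h(s)\,ds .$$
The right side is $O(\ea)$ in $X^0$, because $r$ is integrable. By Lemma \ref{l-low},
$$\|\na\oa(t)\|_{Y^{N-1}}\les\ea+\Big\|\La\int_0^tv^\flat ds\Big\|_0+\int_0^t\|v^\sharp\|_N\,ds\les\ea .$$
This completes the proof. \hfill$\Box$

\subsection{Local existence and uniqueness}\label{s-local}
We prove Proposition \ref{p-local}. Put $\cT=\pl_t-1$, so that $\pl_t^2+\pl_t=\cT^2+3\cT+2$. To preserve the compatibility conditions during the iteration, we prescribe the two highest time derivatives at $t=0$ instead of the two lowest.

{\em Step 1}. Let $B$ be symmetric with $[B]\le\eta_0$, and let $[G]$ be bounded on $(0,1)$; we decrease $\eta_0$ if necessary. Let $z_{N-1}\in V$ and $z_N\in X^0$. We claim that \eqref{lin} with $f=0$ has exactly one solution $w\in\mathcal X_1$ with $\cT^jw(0)=z_j$ for $j=N-1,N$, and that
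\begin{equation}\label{linbd}
\sup\cN(w)\les\|z_{N-1}\|_1+\|z_N\|_0+\sup[G].
\end{equation}

For any solution, the values $z_j=\cT^jw(0)\in V\cap X^{N-j}$, $0\le j\le N-2$, satisfy
\begin{equation}\label{E}
(z_{j+2}+3z_{j+1}+2z_j,\phi)+\langle\bC_0\na z_j,\na\phi\rangle=\Big\langle\cT^jG(0)-\sum_{i=0}^j\binom ji\pl_t^iB(0)\na z_{j-i},\na\phi\Big\rangle
\end{equation}
for all $\phi\in V$. If $B=0$, Lemma \ref{l-ell} solves this system downwards from $j=N-2$. By \eqref{comm} and a Neumann series, it remains uniquely solvable for small $B$, and $\sum_j\|z_j\|_{N-j}$ is bounded by the right side of \eqref{linbd}. We now use Lemma \ref{l-energy}, the inequality $\|w(t)\|_0\le\|w(0)\|_0+\int_0^t\cN(w)\,ds$, and Gronwall's lemma. This proves \eqref{linbd}, and hence uniqueness.

For existence, suppose first that $B,G\in C^\iy([0,1];Y^{N-1})$, and define $z_j$ by \eqref{E}. Apply $\cT^{N-1}$ to \eqref{lin}. Express $\cT^jw$, $j\le N-2$, as iterated time integrals of $\cT^{N-1}w$, using the initial values $z_j$. The result is a wave equation for $\cT^{N-1}w$. The time derivative of its source is bounded in $V^*$ by a multiple of $1+\sup_{s\le t}\|\cT^{N-1}w(s)\|_1$. The linear theory in \cite[Chapter 3, Section 8]{LM} and Picard iteration therefore solve it in $C(V)\cap C^1(X^0)$.

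By \eqref{E}, we can integrate back and recover \eqref{lin}. Lemma \ref{l-ell}, with coefficient $\bC_0+B$, then gives $\pl_t^jw\in L^\iy X^{\min(k,N-j)}$ for every $k$. Here we use induction on $k$ and, for fixed $k$, on increasing $j$. Thus $w\in\mathcal X_1$.

For general coefficients, replace $B$ by $\int_0^1B((1-\tau)t+\tau s)\varphi(s)\,ds$, where $\varphi\in C_c^\iy(0,1)$ is a probability density, and treat $G$ likewise. This does not increase $\sup[B]$ or $\sup[G]$, and the coefficients converge uniformly as $\tau\to0$. By \eqref{linbd}, the solutions have a weak-$*$ limit point in $\mathcal X_1$, which solves \eqref{lin}. The prescribed initial values pass to the limit, since $\pl_t^{N+1}w$ stays bounded in $L^\iy V^*$. The claim is proved.

The same compactness argument, with uniqueness, shows that $w$ depends weak-$*$ continuously on $(B,G)$, when the coefficients obey the above bounds and converge locally uniformly in $[0,1]\times\Oa$.

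{\em Step 2}. Let $z_j^0=\sum_i\binom ji(-1)^{j-i}v_i$ and $\mathcal K=\{\tilde v\in\mathcal X_1:\cN(\tilde v)\le C_1\ea\}$. Given $\tilde v\in\mathcal K$, form $B$ and $G$ from $\tilde\oa=\oa_0+\int_0^t\tilde v$ and the fixed matrix $\cC_0$. Let $w$ be the solution from Step 1 with $z_{N-1}=z_{N-1}^0$ and $z_N=z_N^0$. By \eqref{BG} and \eqref{linbd}, $w\in\mathcal K$ if $C_1$ is large and then $\ea$ is small.

The set $\mathcal K$ is convex, and it is compact and metrizable in the weak-$*$ topology. By the Arzel\`a--Ascoli theorem, weak-$*$ convergence of $\tilde v$ implies locally uniform convergence of $\na\tilde\oa$. So $\tilde v\mapsto w$ is continuous, and the Schauder--Tychonoff theorem provides a fixed point $v$. It solves \eqref{wave}.

We check its initial values. The sequences $z_j=\cT^jv(0)$ and $z_j^0$ both solve \eqref{E}, the second by Lemma \ref{l-curl}. In each case the time derivatives of $B$ and $G$ are computed from the sequence itself. Put $D=\sum_{j\le N-2}\|z_j-z_j^0\|_{N-j}$. By \eqref{prod}, the two values of $\pl_t^iB(0)$ differ by $O(D)$ in $Y^{N-i}$, and they agree for $i=0$. The two values of $\cT^jG(0)$ differ by $O(\ea D)$ in $Y^{N-1-j}$. Both sequences have size $O(\ea)$, so Lemma \ref{l-ell} gives $D\les\ea D$. Thus $D=0$. In particular $v(0)=v_0$ and $\pl_tv(0)=v_1$, and Lemma \ref{l-curl} shows that $\oa$ solves \eqref{lag}.

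{\em Step 3}. Let $\tilde\oa$ be a second solution with the same data, and put $\xi=\oa-\tilde\oa$. By continuity, it suffices to consider a short interval on which $\|\na\tilde\oa\|_{Y^{N-1}}$ is small. There Lemma \ref{l-curl}, or just \eqref{cauchy}, gives $\cC=e^{-t}\cC_0$ for both solutions. Write
$$\cF(\na\oa)-\cF(\na\tilde\oa)=-\mathbb H\na\xi,\qquad \mathbb H=-\int_0^1\cF'(\na\tilde\oa+s\na\xi)\,ds .$$
The map $\mathbb H$ is symmetric, since $\cF$ is the gradient of $-\iota J^{1-\ga}-\tr F$ with respect to $F$. Also $\pl_t\mathbb H$ is bounded, and $\mathbb HU:U\ge\frac12|U|^2-\frac12|U-U^T|^2$. Testing the difference of the equations with $\pl_t\xi$ gives
$$\|\pl_t\xi\|_0^2+\langle\mathbb H\na\xi,\na\xi\rangle\les\int_0^t\|\na\xi\|_{Y^0}^2ds .$$
The equality of the two matrices $\cC$ implies that $E=F^T\na\xi-\na\xi^TF$ satisfies $|\pl_tE|\les|\na\xi|$. Moreover $|\na\xi-\na\xi^T|\le|E|+2|\na\oa||\na\xi|$. Hence
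$$\|\pl_t\xi\|_0^2+\|\na\xi\|_{Y^0}^2\les\int_0^t\|\na\xi\|_{Y^0}^2ds,$$
and $\xi=0$. \hfill$\Box$

\section{The horizontally periodic motions}

\subsection{Main results}
Let $\Sigma=\mathbb T^{n-1}$. Define
$$\la_1=\inf\left\{\frac{\ga\int\sa^\iota|\na\varphi|^2}{\int\sa^{\iota-1}\varphi^2}\ :\ \int\sa^{\iota-1}\varphi=0,\ \varphi\ne0\right\},\qquad \delta=\frac12-\operatorname{Re}\sqrt{\frac14-\la_1},$$
and
$$R(t)=e^{-\delta t}\quad\text{if }\la_1\ne\tfrac14,\qquad R(t)=(1+t)e^{-t/2}\quad\text{if }\la_1=\tfrac14 .$$

\begin{thm}\label{thm-torus}
For the solution of Theorem \ref{thm-global}, the flow converges to a diffeomorphism $x_\iy=y+\oa_\iy$ of $\bar\Oa$ that preserves the measure $\bar\rho\,dy$. For $t\ge0$,
\begin{subequations}\label{rate}
\begin{align}
&\cN(v)+\|\oa-\oa_\iy\|_N\le C\ea R(t),\label{rate-a}\\
&\|u\|_{C^1(\Oa(t))}+\|\rho^{\ga-1}-\sa\|_{C^1(\Oa(t))}+\|\Gamma-\hbar\|_{C^1(\Sigma)}\le C\ea R(t),\label{rate-b}\\
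&|\rho(t,x(t,y))-\bar\rho(x_\iy(y))|\le C\bar\rho(y)\,\ea R(t).\label{rate-c}
\end{align}
\end{subequations}
The rate is optimal: there are arbitrarily small smooth compatible data for which none of $\|u\|_{L^\iy}$, $\|\rho^{\ga-1}-\sa\|_{L^\iy}$ and $\|\Gamma-\hbar\|_{L^\iy}$ is $o(R(t))$.
\end{thm}

The map $x_\iy$ cannot be omitted from \eqref{rate-c} when $n\ge2$. If $x(0,\cdot)$ preserves $\bar\rho\,dy$ and $v_0=0$, the gas stays at rest. Yet the difference $\rho(t,x(t,y))-\bar\rho(y)$, which is the quantity estimated in \cite{Z}, need not vanish.

The number $\la_1$ is explicit. Separation of variables for such atmospheres goes back to Lamb \cite{Lamb}; see also \cite{Mak}. With $z=\hbar-y_n$, an eigenfunction with horizontal wave number $\varkappa\ge0$ solves
\begin{equation}\label{ode}
z\varphi''+\iota\varphi'+(\iota\la/g-\varkappa^2z)\varphi=0,\qquad \varphi'(\hbar)=0,
\end{equation}
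and is regular at $z=0$. The regular solution equals $1$ at $z=0$, and is given by
$${}_0F_1(;\iota;-\iota\la z/g)\quad(\varkappa=0),\qquad e^{-\varkappa z}\,{}_1F_1\Big(\frac\iota2-\frac{\iota\la}{2g\varkappa};\iota;2\varkappa z\Big)\quad(\varkappa>0).$$
Every solution independent of it has an unbounded derivative, of order $z^{-\iota}$. The lowest eigenvalue increases with $\varkappa$. Therefore
$$\la_1=\frac{g\,j_\iota^2}{4\iota\hbar}\quad(n=1),\qquad \la_1=\min\Big\{\frac{g\,j_\iota^2}{4\iota\hbar},\ \la_*\Big\}\quad(n\ge2).$$
Here $j_\iota$ is the first positive zero of the Bessel function of order $\iota$, and $\la_*$ is the least $\la>0$ for which the regular solution with $\varkappa=2\pi$ satisfies $\varphi'(\hbar)=0$.

\subsection{Proof of Theorem \ref{thm-torus}}
{\em Step 1}. We first relabel the particles. By Proposition \ref{p-apriori}, the limit $\oa_\iy=\oa_0+\int_0^\iy v\,dt$ exists. We put $\zeta(t)=\|\oa(t)-\oa_\iy\|_N$. By Lemma \ref{l-q}, $q\to0$. Hence $x_\iy$ maps $\bar\Oa$ onto itself, and $\sa\circ x_\iy=\sa J_\iy^{1-\ga}$. Equivalently, $(\bar\rho\circ x_\iy)J_\iy=\bar\rho$, so $x_\iy$ preserves $\bar\rho\,dy$. In view of \eqref{emb} and Lemma \ref{l-q}, all of \eqref{rate} will follow from $\cN(v)\les\ea R$.

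Let $\xi=(\oa-\oa_\iy)\circ x_\iy^{-1}$. Then $y+\xi=x\circ x_\iy^{-1}$ is a flow of the same Eulerian solution, with the same reference density $\bar\rho$. So $\xi$ solves the equation and the boundary condition in \eqref{lag}. The chain rule and $\sa\circ x_\iy\sim\sa$ give
$$\|\pl_t\xi\|_0=\|v\|_0,\qquad \|\xi\|_2+\|\xi\|_{W^{1,\iy}}\les\zeta .$$
Expanding $\cF$ at zero, we find
\begin{equation}\label{xi}
\pl_t^2\xi+\pl_t\xi+\na\cP\xi=f,\qquad \cP\xi=-\ga\sa\dv\xi+g\xi_n,
\end{equation}
where $|f|\les|\na\xi|(|\na\xi|+\sa|\pl^2\xi|)$. Thus $\|f\|_0\les\zeta^2$.

{\em Step 2}. We estimate $\|v\|_0$. Let $\mathcal H=L^2(\ga^{-1}\sa^{\iota-1}dy)$. By \eqref{hardy}, the space of $\varphi$ with $\varphi,\na\varphi\in X^0$ embeds in $L^2(\sa^mdy)$ for some $m<\iota-1$. It therefore embeds compactly in $\mathcal H$. So the form $\|\na\varphi\|_0^2$ has an orthonormal basis of eigenfunctions $\varphi_j$ in $\mathcal H$, with eigenvalues $0=\la_0<\la_1\le\cdots$. The fields $\psi_j=\la_j^{-1/2}\na\varphi_j$, $j\ge1$, form an orthonormal basis of the closed subspace of gradients in $X^0$.

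Since $\cP\xi=-\ga\sa^{1-\iota}\dv(\sa^\iota\xi)$, we have $(\cP\xi,\varphi_j)_{\mathcal H}=(\xi,\na\varphi_j)$. Hence $a_j=(\xi,\psi_j)$ satisfies
$$a_j''+a_j'+\la_ja_j=(f,\psi_j),\qquad \sum_j\big(\la_ja_j(0)^2+a_j'(0)^2\big)\les\ea^2 .$$
The component of $\xi$ orthogonal to the gradients satisfies the same equation with $\la=0$. The explicit formula for $K$ gives $|K'|+\sqrt\la\,|K|\les R(t)$, uniformly for $\la\in\{0\}\cup[\la_1,\iy)$. Duhamel's formula now yields
\begin{equation}\label{v0}
\|v(t)\|_0\les\ea R(t)+\int_0^tR(t-s)\zeta(s)^2ds .
\end{equation}

{\em Step 3}. Suppose that $\cN(v)\les\ea e^{-\mu t}$ for some $\mu>0$. Then $\zeta+b\les\ea e^{-\mu t}$. Apply Lemma \ref{l-energy} to \eqref{wave}, and use \eqref{BG} and \eqref{v0}. We get
$$\cN(v)\les\ea R(t)+\ea\int_0^tR(t-s)e^{-2\mu s}ds+\ea\Big(\int_0^te^{s-t}e^{-3\mu s}ds\Big)^{1/2}.$$
The right side is $O(\ea e^{-3\mu t/2})$ if $3\mu/2<\delta$, and it is $O(\ea R)$ if $3\mu/2>\delta$. Start with $\mu\le\delta_0$ such that no $(3/2)^k\mu$ equals $\delta$. After finitely many steps we obtain $\cN(v)\les\ea R$, which proves \eqref{rate}.

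{\em Step 4}. We prove optimality. Fix $\chi\in C_c^\iy(\Oa;\mathbb R^n)$ with $(\chi,\psi_1)=1$, and take $\oa_0=0$ and $v_0=\theta\chi$ with $\theta>0$ small. These data are compatible, since every $v_j$ vanishes near the bottom.

Writing \eqref{q} in the new labels gives $q\circ x_\iy^{-1}=\cP\xi+O(\zeta^2)$. Since $q(0)=0$, it follows that $a_1(0)=O(\theta^2)$. Also $a_1'(0)=\theta(\chi\circ x_\iy^{-1},\psi_1)=\theta+O(\theta^2)$. Therefore
\begin{equation}\label{a1}
a_1(t)=\theta K(t,\la_1)+O(\theta^2R(t)).
\end{equation}
Let $s_1=-\frac12+\sqrt{\frac14-\la_1}\in\mathbb C$, and consider the averages
$$\xi_T=\frac1{I_T}\int_0^Te^{-s_1t}\xi(t)\,dt,\qquad I_T=\int_0^Te^{\delta t}R(t)\,dt .$$
They are bounded in $X^2\cap W^{1,\iy}$. So a subsequence converges, uniformly and weakly in $X^2$, to a Lipschitz field $\psi$. The corresponding average of $K(t,\la_1)$ has a nonzero limit. By \eqref{a1}, $\psi\ne0$ if $\theta$ is small.

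Multiply \eqref{xi} by $e^{-s_1t}/I_T$ and integrate by parts in time. The boundary terms and the source tend to zero, and $s_1^2+s_1=-\la_1$. Thus $\na\cP\psi=\la_1\psi$. Consequently $\varphi=\cP\psi$ is a nonzero Lipschitz solution of $\cP\na\varphi=\la_1\varphi$.

Suppose that $\|\Gamma-\hbar\|_{L^\iy}=o(R)$. Then $\psi_n=0$ on the top, and hence $\varphi=0$ there. But each horizontal Fourier coefficient of $\varphi$ is a multiple of the regular solution of \eqref{ode}, which equals $1$ on the top. So $\varphi=0$, a contradiction. The other two statements follow, because $\nu\|\Gamma-\hbar\|_{L^\iy}\le\|\rho^{\ga-1}-\sa\|_{L^\iy}$ and $\|\Gamma-\hbar\|_{L^\iy}\le\int_t^\iy\|u\|_{L^\iy}ds$. \hfill$\Box$

\section{The horizontally infinite motions}

\subsection{Main results}
Let $\Sigma=\mathbb R^d$ with $d=n-1\ge1$. The initial displacement $\oa_0$ is not required to be square integrable, and no norm of negative order is assumed to be finite.

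\begin{thm}\label{thm-plane}
The solution of Theorem \ref{thm-global} satisfies, for $t\ge0$,
\begin{align*}
&\|\rho^{\ga-1}-\sa\|_{L^\iy(\Oa(t))}+\|\Gamma-\hbar\|_{L^\iy}\le C\ea(1+t)^{-d/4},\\
&\|u\|_{L^\iy(\Oa(t))}+\|\na(\rho^{\ga-1}-\sa)\|_{L^\iy(\Oa(t))}+\|\bar\pl\Gamma\|_{L^\iy}\le C\ea(1+t)^{-1/2-d/4},\\
&\|\na u\|_{L^\iy(\Oa(t))}\le C\ea(1+t)^{-1-d/4}.
\end{align*}
The first estimate is optimal as a bound over all small data. More precisely, there is $c>0$ such that for every small $\theta>0$ and every large $t$, some compatible data with $\ea\le C\theta$ give $\|\Gamma(t)-\hbar\|_{L^\iy}\ge c\,\theta\,t^{-d/4}$.
\end{thm}

\subsection{Proof of Theorem \ref{thm-plane}}
The upper bounds follow from \eqref{dec} and Lemma \ref{l-q}.

For the lower bound, fix $\psi\in C_c^\iy(\mathbb R^d;\mathbb R^d)$ with $\varphi=\dv\psi\not\equiv0$. For $\ell\ge1$ put
$$\bar x(y_*)=y_*+\theta\ell^{1-d/2}\psi(y_*/\ell),\qquad \bar J=\det\bar\pl\bar x .$$
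For $y_n\le\hbar/2$, define $X(y)$ by $\bar J(y_*)\int_0^X\bar\rho\,dx_n=\int_0^{y_n}\bar\rho\,dx_n$. Let $\chi(y_n)$ be a smooth function that equals $1$ near $0$ and vanishes for $y_n\ge\hbar/2$. We take the data
$$x(0,y)=\big(\bar x(y_*),\ y_n+\chi(y_n)(X-y_n)\big),\qquad v_0=0 .$$
The difference $X-y_n$ is a smooth function of $(y_n,\bar J)$ that vanishes when $\bar J=1$. Hence $\ea\les\|\na\oa_0\|_{Y^N}\les\theta$, uniformly in $\ell$. Near the bottom we have $q(0)=0$, so every $v_j$ vanishes there and the data are compatible.

Consider the moment
$$P(t)=\int_{\Oa(t)}\rho\,\varphi(x_*/\ell)\,dx=\int\bar\rho(y)\,\varphi(x_*(t,y)/\ell)\,dy .$$
Since $\int_{\mathbb R^d}\varphi=0$, Taylor's formula gives $P(0)=-M\theta\ell^{d/2}\|\varphi\|_{L^2}^2+O(\theta^2)$. By the Cauchy inequality and \eqref{dec},
$$|P'(t)|\les\ell^{d/2-1}\|v\|_0\les\theta\ell^{d/2-1}(1+t)^{-1/2}.$$
Thus $|P(t)|\gtrsim\theta\ell^{d/2}$ at $t=c_1\ell^2$, where $c_1>0$ is a small fixed constant. On the other hand, the mass of each vertical column differs from $M$ by $O(\|q\|_{L^\iy})$. Using $\int_{\mathbb R^d}\varphi=0$ again, we get $|P(t)|\les\ell^d\|q(t)\|_{L^\iy}$. It follows that $\|q(t)\|_{L^\iy}\gtrsim\theta t^{-d/4}$ at $t=c_1\ell^2$.

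Finally, $q$ differs from its value $g(\Gamma-\hbar)$ on the top by at most $C\|\na q\|_{L^\iy}\les\theta t^{-1/2-d/4}$. This gives the lower bound for large $t$. \hfill$\Box$

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

\noindent{\bf Hardy inequalities}. For $m>-1$, the classical one-dimensional inequalities (see \cite{KMP}), integrated over $\Sigma$, give
\begin{align}
\int\sa^mf^2&\le C_m\int\sa^{m+2}(f^2+|\pl_nf|^2),\label{hardy}\\
\int\sa^m\Big|\sa^{-m-1}\int_{y_n}^\hbar\sa^mf\,dy_n'\Big|^2&\le C_m\int\sa^mf^2 .\label{hardy2}
\end{align}
The term $f^2$ on the right of \eqref{hardy} may be dropped if $f$ vanishes on the bottom.

\medskip
\noindent{\bf A weighted embedding}. Let $0\le\theta\le\beta$, $2\le p\le\iy$ and $s=n(\frac12-\frac1p)$. Suppose that $k>\beta-\theta+s$, or that $p=2$ and $k\ge\beta-\theta$. Then
\begin{equation}\label{sob}
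\|\sa^\theta f\|_{L^p}\le C\sum_{j\le k}\|\sa^\beta\pl^jf\|_{L^2}.
\end{equation}

{\em Proof}. In the second case, iterate \eqref{hardy}. In the first case, attach to each $y\in\Oa$ a cone $\mathcal Q_y\subset\Oa$ of fixed size, extending $f$ periodically on the torus. The cone points down if $y_n\ge\hbar/2$ and up otherwise. For $y'\in\mathcal Q_y$ we then have $\sa(y')\gtrsim\sa(y)+|y-y'|$. Taylor's formula along rays, applied after a cut-off and averaged over directions, gives
$$|f(y)|\les\int_{\mathcal Q_y}|y-y'|^{k-n}\sum_{j\le k}|\pl^jf(y')|\,dy' .$$
So $\sa^\theta|f|$ is bounded by a multiple of the convolution of $\sa^\beta\sum_j|\pl^jf|$ with a truncation of $|y|^{k-(\beta-\theta)-n}$. Young's inequality gives \eqref{sob}. \hfill$\Box$

Taking $\theta=0$ and $p=\iy$, and using the density of smooth functions, we obtain the embeddings in \eqref{emb}.

\medskip
\noindent{\bf The product estimate}. If $0\le a\le\min(a_1,a_2)$ and $a_1+a_2-a>n+\iota+1$, then
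\begin{equation}\label{prod}
\|f_1f_2\|_{Y^a}\le C\|f_1\|_{Y^{a_1}}\|f_2\|_{Y^{a_2}}.
\end{equation}
In particular, this holds whenever $a\le\min(a_1,a_2)$ and $a_1+a_2-a\ge N-1$.

{\em Proof}. Consider a term $\pl^{i_1}f_1\,\pl^{i_2}f_2$ with $i_1+i_2\le a$. For $l=1,2$ put
$$k_l=a_l-i_l,\qquad \beta_l=\frac{\iota+1+a_l}2,\qquad e=\frac{\iota+1+a_1+a_2-a}2 .$$
Each of $k_1+\beta_2$, $\beta_1+k_2$ and $\beta_1+\beta_2$ is at least $e$, and $k_1+k_2\ge a_1+a_2-a>e+n/2$. So we can write $e=e_1+e_2$ with $0\le e_l\le\min(k_l,\beta_l)$. Set
$$\theta_l=\beta_l-e_l,\qquad s_l=\frac n2\cdot\frac{k_l-e_l}{k_1+k_2-e},\qquad \frac1{p_l}=\frac12-\frac{s_l}n .$$
Either $k_l>e_l+s_l$, or $p_l=2$ and $k_l=e_l$. Hence \eqref{sob} gives $\|\sa^{\theta_l}\pl^{i_l}f_l\|_{L^{p_l}}\les\|f_l\|_{Y^{a_l}}$. Since $\theta_1+\theta_2=(\iota+1+a)/2$ and $1/p_1+1/p_2=1/2$, H\"older's inequality finishes the proof. \hfill$\Box$

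\end{document}
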